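# Uniqueness of Davis–Januszkiewicz homotopy types; intrinsic formality and fake realisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Notbohm and Ray proved that the Davis–Januszkiewicz space $c(K)$ of a simplicial complex $K$ is formal. They also showed that its cohomology ring determines it, rationally and integrally, when the Stanley–Reisner algebra is a complete intersection. We find all complexes $K$ for which the integral cohomology ring determines $c(K)$. The connected ones are the complete intersections, the paths and the polygons, and the disconnected ones satisfy an explicit numerical condition. For every other $K$ we construct a fake Davis–Januszkiewicz space. We also extend the rational uniqueness theorem, by deciding intrinsic formality for every complex whose vertex links are complete intersections.

## 1 Introduction

Davis and Januszkiewicz [DJ] associated to each finite simplicial complex $K$ a homotopy type whose cohomology ring is the Stanley–Reisner algebra of $K$. We use the model $c(K)$ of Buchstaber and Panov [BP]. Notbohm and Ray [NR1] asked how far this ring determines the space. They proved that the cochains of $c(K)$ are formal over any commutative ring, a result also due to Franz, who later strengthened it to homotopy Gerstenhaber formality [Fr]. They also proved rational formality, and rational uniqueness for complete intersections. Their sequel [NR2] gives integral uniqueness for the same family, and $p$-adic uniqueness for joins of skeleta of simplices.

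The general question is recorded by Panov [Pa, §3.2]: for which $K$ is there a *fake* Davis–Januszkiewicz space, with the integral cohomology ring of $c(K)$ but a different homotopy type? We answer it for every $K$. We know of no earlier example of a fake.

Let $K$ have vertex set $V$, and write
$$R[K]=R[V]/(v_\sigma:\sigma\notin K),\qquad v_\sigma=\prod_{v\in\sigma}v,$$
with the vertices in dimension 2. A *realisation* of $\mathbb Z[K]$ is a simply connected CW-complex $X$ of finite type with $H^*(X;\mathbb Z)\cong\mathbb Z[K]$. The algebra $\mathbb Q[K]$ is *intrinsically formal* if every commutative cochain algebra with this cohomology is formal. In that case, every nilpotent space of finite type with rational cohomology $\mathbb Q[K]$ is rationally equivalent to $c(K)$.

A complex $C$ is a *complete intersection* if its minimal non-faces are disjoint. It is then the join of some boundaries of simplices with a simplex, possibly empty, whose vertices we call *cone vertices*. We denote their number by $a(C)$, and put
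$$\nu(C)=\dim C-2a(C).$$
We call $K$ a *local complete intersection* if every vertex link is a complete intersection. By a theorem of Terai and Yoshida [TY], this holds precisely when each component of $K$ is a point, a path, a polygon, or a complete intersection of dimension at least 2.

Suppose that $K$ is disconnected, that $C$ is a component, and that $C'$ is the union of the others. We call an integer $j$ a *gap* for $C$ in the following four cases:

- $j\le 0$;
- $j=2$, and any two vertices of $C'$ span an edge;
- $j=3$, and $C'$ is a point;
- $j=5$, $C'$ is a point, and any two vertices of $C$ span an edge.

Our main result is Theorem 6.5. It states that *every realisation of $\mathbb Z[K]$ is homotopy equivalent to $c(K)$ if and only if $K$ is a local complete intersection and, when $K$ is disconnected, each component $C$ of dimension at least 2 has a cone vertex and has $\nu(C)$ as a gap.*

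Its rational companion is Theorem 4.1. It states that *for a local complete intersection $K$, the algebra $\mathbb Q[K]$ is intrinsically formal if and only if either $K$ is connected, or each component $C$ of dimension at least 2 has $\nu(C)-1$ as a gap.* This contains the uniqueness theorem of [NR1]. We do not decide intrinsic formality outside the local complete intersections.

Section 2 sets up our models and their obstruction theory. In Section 3 we calculate the relevant cotangent cohomology, and in Section 4 we apply it to intrinsic formality. Section 5 uses Lannes' theory to study maps into $p$-completions. In Section 6 we combine the rational and $p$-adic information, and construct the fakes. One of them, on five vertices, is not even rationally formal.

## 2 Background

We first fix notation. The link of a face is $\ell(\sigma)$, and the star of a vertex is $\operatorname{st}(v)$. We write $X_0$ for rationalisation and $X_p$ for $p$-completion, and refer to [MP] for their properties.

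Let $B^\sigma=K(\mathbb Z^\sigma,2)$, in its functorial simplicial model, and let $B=K(\mathbb Z,2)$. Then $c(K)=\bigcup_{\sigma\in K}B^\sigma\subseteq B^V$. We equip each realisation $X$ with a *marking*, that is, an identification of its cohomology with $\mathbb Z[K]$. For a subcomplex $J$, a map $c(J)\to X$ is *standard* if it induces the projection $\mathbb Z[K]\to\mathbb Z[J]$. We use the same word for maps into localisations and completions.

**Lemma 2.1.** *Every graded automorphism of $\mathbb Z[K]$ is induced by a self-equivalence of $c(K)$.*

*Proof.* The automorphism is dual to an element of $GL(\mathbb Z^V)$ that preserves the zero set $\bigcup_\sigma\mathbb Q^\sigma$ of the Stanley–Reisner ideal. This element permutes the lattices $\mathbb Z^\mu$ of the maximal faces. Its action on $B^V$ therefore preserves $c(K)$. ∎

Put $A=\mathbb Q[K]$, and $A_J=\mathbb Q[J]$ for a subcomplex $J$. Choose a polynomial 2-form representing the generator of $H^2(B)$, and pull it back along the coordinate projections. This gives the rational formality of [NR1] as a quasi-isomorphism
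$$A\longrightarrow A_{PL}(c(K)).\tag{2.2}$$
It is compatible with inclusions of subcomplexes, and with the decomposition $c(\operatorname{st}(v))=B\times c(\ell(v))$.

Let $C$ be a connected complex with barycentric subdivision $\Gamma$. Let $\Gamma_\sigma\subseteq\Gamma$ be spanned by the barycentres of the faces containing $\sigma$. We shall use the space
$$s(C)=\operatorname*{hocolim}_{\varnothing\ne\sigma\in C}B^\sigma=\bigcup_{\varnothing\neq\sigma\in C}\Gamma_\sigma\times B^\sigma .$$
The base points define a section $\iota$ of the projection $s(C)\to\Gamma$. The mapping cone of $\iota$ is the homotopy colimit over all faces, which is equivalent to $c(C)$ by [NR1, §2]. Hence there is an additive decomposition
$$H^*(s(C);\mathbb Z)=\mathbb Z[C]\oplus\widetilde H^*(\Gamma;\mathbb Z).\tag{2.3}$$

Next let $\rho\colon(\Lambda W,d)\to A$ be the minimal multigraded Tate resolution. A generator has a resolution degree $h$, a *multidegree* $\beta\in\mathbb N^V$, a *weight* $|\beta|=\sum_v\beta_v$, and a *dimension* $2|\beta|-h$. When graded by dimension, $\Lambda W$ is the minimal Sullivan model of $c(K)$. Each $W_h$ is finite dimensional, $W_0$ has basis $V$, and minimality gives
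$$0\le h\le|\beta|-1.\tag{2.4}$$

For a bounded complex $M$ of graded $A$-modules, the cotangent cohomology $T^h(A,M)$ is the cohomology of $\operatorname{Der}(\Lambda W,M)=\operatorname{Hom}(W,M)$. Subscripts denote weight or multidegree, so a class in $T^h(A,M)_j$ raises dimension by $h+2j$. We abbreviate $T^h(A,A)$ to $T^h(A)$. It is also the cohomology of $\operatorname{Der}(\Lambda W,\Lambda W)$.

These groups commute with localisation, and are finitely generated when $M$ is. For a module over a localisation of $A$, they vanish for $h\ge2$ if the localisation is a complete intersection, and for $h\geq1$ if it is smooth. If $M$ is a module concentrated in weights at most $e$, then (2.4) gives
$$T^h(A,M)_j=0\quad\text{unless}\quad j\le e-h-1.\tag{2.5}$$

We need a form of the obstruction theory of Halperin and Stasheff [HS]. Let $M=M^0\oplus M^1$ be a commutative differential graded $A$-algebra with nonnegative weights. An element of $M^q$ of weight $n$ has dimension $q+2n$. Let $R$ be a commutative $\mathbb Q$-algebra, and let $\phi\colon\Lambda W\to M\otimes R$ be the map induced by $\rho$.

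A dimension-preserving morphism $\psi\colon\Lambda W\to M\otimes R$ is *standard* if it agrees with $\phi$ on $V$, or equivalently on $H^2$. For dimensional reasons, $\psi-\phi$ then strictly lowers weight. Its *order* is the greatest $i$ for which it lowers weight by at least $i$. Its *leading term* is its component of weight $-i$. This is a cocycle in the derivation complex, and defines a class in $T^{2i}(A,M)_{-i}\otimes R$.

**Lemma 2.6.** *Let $\psi$ be standard.*

*(a) If $\psi\simeq\phi$, then its leading term is a coboundary.*

*(b) If $T^{2i}(A,M)_{-i}=0$ for all $i\ge1$, then $\psi\simeq\phi$.*

*Proof.* We use the Sullivan cylinder on $\Lambda W$; see [FOT, §2.2]. A homotopy starting at $\psi_0$ is then a linear map $\eta\colon W\to M\otimes R$ that lowers dimension by one. It ends at $\psi_1$, where the polynomial family $\psi_t$ satisfies
$$\tfrac{d}{dt}\psi_t(w)=d\eta(w)+\eta_t(dw)\qquad(w\in W),$$
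and $\eta_t$ is the $\psi_t$-derivation extending $\eta$. Any such $\eta$ strictly lowers weight. Write $\delta\eta$ for its coboundary as a $\phi$-derivation.

For (a), take $\psi_0=\phi$, and let $k$ be the order of $\delta\eta$. Induction on resolution degree shows that $\psi_t-\phi-t\,\delta\eta$ lowers weight by more than $k$, and vanishes if $\delta\eta=0$. So the leading term of $\psi_1$ is a homogeneous component of $\delta\eta$.

For (b), let $\psi$ have order $i$. Write its leading term as $-\delta\eta$, with $\eta$ of weight $-i$. Then $\eta$ is a homotopy from $\psi$ to a morphism of greater order. It is stationary on the subalgebra generated in weights less than $i$. On iterating, we obtain homotopies that are eventually stationary on each such subalgebra. They concatenate to a homotopy from $\psi$ to $\phi$. ∎

## 3 Cotangent cohomology and links

In this section we locate the classes that raise dimension by 0 or 1. The former give rational self-equivalences, and the latter are the obstructions to formality.

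If $\gamma_v>0$, then the complex $\operatorname{Hom}(W,M)_\gamma$ is the same for $M=A$, $A_{\operatorname{st}(v)}$ and $A[v^{-1}]$. Moreover, $A[v_\sigma^{-1}]$ is a Laurent polynomial ring over $A_{\ell(\sigma)}$. So let $\alpha\in\mathbb N^V$ have support $\sigma\in K$, and let $\beta\in\mathbb N^V$ be supported on the vertices of $\ell(\sigma)$. Then
$$T^h(A)_{\alpha-\beta}\cong T^h(A_{\ell(\sigma)})_{-\beta}\qquad(h\ge2).\tag{3.1}$$
This is the localisation formula of Altmann and Christophersen [AC], extended to all $h$ by Ilten, Meazzini and Petracci [IMP]. If $K$ is a local complete intersection and $h\ge2$, localisation also shows that $T^h(A)$ is finite dimensional and lies in nonpositive multidegrees.

**Lemma 3.2.** *Let $K$ be a local complete intersection, and let $C$ be a union of components with $\dim C<n$. If $h>n$ and $T^h(A,A_C)_j\ne0$, then $j\le n-1-h$.*

*Proof.* Consider the Čech complex with terms $\check A^q=\bigoplus_{|\sigma|=q}A_C[v_\sigma^{-1}]$, for $0\le q\le n$. When $q\geq1$, the groups $T^k(A,\check A^q)$ vanish for $k\ge2$. So $T^{h+1}(A,\check A^{\ge1})=0$, and $T^h(A,\check A)\to T^h(A,A_C)$ is onto.

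The cohomology of $\check A$ is the local cohomology of $A_C$. It lies in nonpositive multidegrees, by Hochster's formula [BH, §5.3]. Now apply (2.5) to $T^{h-q}(A,H^q(\check A))$ for each $q\le n$. ∎

**Proposition 3.3.** *Let $K$ be a local complete intersection that is not a complete intersection. Then $T^h(A)\neq0$ for infinitely many even $h$, and for infinitely many odd $h$.*

*Proof.* By [TY], $K$ is disconnected with at least three vertices, or a path with at least four, or a polygon with at least five. In each case some three vertices span a disconnected full subcomplex. Its Hilbert series is
$$\frac{1+2z}{1-z}\qquad\text{or}\qquad\frac{1+z-z^2}{(1-z)^2},$$
and so has a zero in the open unit disc.

For this proof only, regrade $A$ by giving these three vertices degree $e_v=1$, and all the others degree $e_v=e$. As $e\to\infty$, the Hilbert series
$$H(z)=\sum_{\sigma\in K}\ \prod_{v\in\sigma}\frac{z^{e_v}}{1-z^{e_v}}$$
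converges locally uniformly on the disc to the series above. By Hurwitz's theorem we may fix $e$ so that $H$ has a zero in the disc. Let $r<1$ be the least modulus of a zero.

In the new grading, define
$$P(z)=\sum_{n,h}(-1)^h\dim W_{h,n}\,z^n,\qquad \chi(z)=\sum_{n\ge0}\ \sum_{h\ge2}(-1)^h\dim T^h(A)_{-n}\,z^n .$$
Each coefficient is a finite sum, by (2.4) and Lemma 3.2. Since $\Lambda W$ resolves $A$, we have $\log H(z)=\sum_kP(z^k)/k$. Möbius inversion gives $P(z)=\sum_k\mu(k)k^{-1}\log H(z^k)$. Hence $P-\log H$ is holomorphic for $|z|<\sqrt r$.

Let $Z$ be the Koszul complex of $A$ on all the vertices, and put $\kappa(z)=\prod_v(1-z^{-e_v})$. We calculate the Euler series of $T^*(A,Z)$ in two ways, recording degree $j$ by $z^{-j}$.

Filtering $Z$ by its terms gives $\kappa\chi$, plus the contributions of $T^0(A)$ and $T^1(A)$. These contributions are Laurent polynomials, because the two modules are finitely generated. On the other hand, the cohomology of $Z$ has finite length, and $T^h(A,\mathbb Q)=W_h^*$. So filtering by cohomology gives $\kappa(z)H(1/z)P(z)$, where $\kappa(z)H(1/z)$ is a nonzero Laurent polynomial. The zeros of $\kappa$ lie on the unit circle, so we conclude that
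$$\chi=f\log H+g,$$
where $f$ and $g$ are holomorphic on $0<|z|<\sqrt r$, and $f$ is not identically zero.

Thus $\chi$ converges for $|z|<r$. It is singular at every zero of $H$ of modulus $r$. Otherwise $\log H$ would be meromorphic there, whereas $H'/H$ has nonzero residue. So the radius of convergence is $r$. But $H(r)>0$, so $\chi$ is regular at $z=r$.

By Pringsheim's theorem, a real series whose coefficients are eventually all nonnegative, or all nonpositive, is singular at its radius of convergence. Hence $\chi$ has infinitely many coefficients of each sign. Each $T^h(A)$ with $h\ge2$ is finite dimensional, so the result follows. ∎

**Corollary 3.4.** *If $K$ is not a local complete intersection, then $T^{2i}(A)_\gamma\ne0$ for some $i\geq1$ and some $\gamma$ that has weight $-i$ and a positive coordinate.*

*Proof.* Choose a nonempty face $\sigma$, maximal among those whose link $J$ is not a complete intersection. Proposition 3.3 applies to $J$, and gives $T^{2i}(A_J)_{-\beta}\ne0$ for arbitrarily large $i$. By Lemma 3.2 we have $|\beta|\ge2i-\dim J$, which is at least $i+|\sigma|$ for large $i$. Choose $\alpha$ with support $\sigma$ and weight $|\beta|-i$, and apply (3.1). ∎

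We turn to the components of $K$. The augmentation ideal $A^+$ is the direct sum of their augmentation ideals $A_C^+$. If $j>-h$, then $T^h(A,\mathbb Q)_j$ and $T^{h-1}(A,\mathbb Q)_j$ vanish by (2.5). Therefore
$$T^h(A)_j\cong\bigoplus_CT^h(A,A_C^+)_j\cong\bigoplus_CT^h(A,A_C)_j\qquad(j>-h).\tag{3.5}$$

**Proposition 3.6.** *Let $K=C\sqcup C'$ be disconnected, where the component $C$ is a complete intersection. Let $\epsilon\in\mathbb N^V$ be the indicator of its cone vertices. There are vector spaces $E_{j,\beta}$, for $j\in\mathbb Z$ and $\beta\in\mathbb Z^V$, with the following properties.*

*(a) For $h\ge2$ we have $T^h(A,A_C)_\gamma\cong E_{j,\beta}^*$, where $\beta=-\gamma-\epsilon$ and $j=\nu(C)-(h+2|\gamma|)$.*

*(b) If $E_{j,\beta}\neq0$, then $\beta\in\mathbb N^V$ and $|\beta|\le j\le2|\beta|-1$.*

*(c) For $j\le\dim C$, the space $E_j=\bigoplus_\beta E_{j,\beta}$ vanishes if and only if $j$ is a gap for $C$.*

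*Proof.* Write $W=W_C\oplus Y$, where $W_C$ consists of the multidegrees supported on $C$. Then $\Lambda W_C$ resolves $A_C$, and $\widetilde A=A_C\otimes\Lambda Y$ resolves $A$ over $A_C$. The ideal $\widetilde I=(Y)$ resolves $I=A_{C'}^+$. Put $Q=\widetilde I/\widetilde I^2=A_C\otimes Y$. There is a splitting of complexes
$$\operatorname{Der}(\Lambda W,A_C)=\operatorname{Der}(\Lambda W_C,A_C)\oplus\operatorname{Hom}_{A_C}(Q,A_C),$$
and the first summand has no cohomology for $h\ge2$.

We claim that $Q$ is quasi-isomorphic, over $A_C$, to a sum of shifts of $\mathbb Q$. In characteristic zero the Harrison complex is a direct summand of the bar complex, and for a semifree algebra it computes the indecomposables [Lo, §4.5]. So, up to a shift, $Q$ is a retract in the derived category of the reduced bar complex of $\widetilde A$ over $A_C$. The latter is a shift of $\operatorname{Bar}(\widetilde I,\widetilde A,A_C)$. This is quasi-isomorphic to $\operatorname{Bar}(I,\widetilde A,A_C)$, which is annihilated by $A_C^+$ because $I$ is. A retract of a sum of shifts of $\mathbb Q$ is again such a sum, and the claim follows.

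Let $E_{j,\beta}$ be the homology of $Q$ in dimension $j+1$ and multidegree $\beta$. Tensoring $Q$ with $\mathbb Q$ over $A_C$ gives
$$Y\cong E\otimes\operatorname{Tor}^{A_C}(\mathbb Q,\mathbb Q).\tag{3.7}$$
In particular $E$ embeds in $Y$, so (2.4) implies (b).

The ring $A_C$ is Gorenstein. The space $\operatorname{Ext}^*_{A_C}(\mathbb Q,A_C)$ is one dimensional, in degree $\dim C+1$ and multidegree $-\epsilon$; this follows by the Künneth formula from the cases of a point and the boundary of a simplex. So an element of $E_{j,\beta}$ of resolution degree $h'$ contributes one class, with $h=h'+\dim C+1$ and $\gamma=-\beta-\epsilon$. Since $j=2|\beta|-h'-1$, we obtain $h+2|\gamma|=\nu(C)-j$. This proves (a).

For (c), let $L$ and $L'$ be the rational homotopy Lie algebras of $c(C)$ and $c(C')$, with enveloping algebras $U$ and $U'$. Each Lie algebra has a basis indexed by the vertices in degree 1, and by the missing edges in degree 2. The Lie algebra of the wedge $c(K)$ is the free product of $L$ and $L'$. Its projection to $L\times L'$ has as kernel the free Lie algebra $\mathbb L(U^+\otimes U'^+)$. These standard identifications are natural in the rings, and so respect multidegree. The kernel $N$ of the projection to $L$ is dual to $Y$, so (3.7) gives isomorphisms of graded vector spaces
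$$E\otimes U\cong N\cong L'\oplus\mathbb L(U^+\otimes U'^+),$$
with $E_j$ in degree $j$. Hence $E_j=0$ for $j\le0$, and $E_1\ne0$, and $\dim E_2$ is the number of missing edges of $C'$.

Now let $3\le j\le\dim C$, and choose a face $\sigma\in C$ with $j$ vertices. We consider only those multidegrees whose restriction to $C$ is squarefree and supported on $\sigma$. The Poincaré series of $U$ then becomes $\prod_{v\in\sigma}(1+x_v)=e^x$, where $x_v^2=0$ and $x=\sum x_v$.

Let $y$ be a vertex of $C'$. If $y'$ is another, put $\delta=0$ or $1$ according as $\{y,y'\}$ is an edge or not. In the series of $N$, the coefficients of $yy'$ and of $y^k$, for $k\geq2$, are
$$\delta+(1+\delta)(e^x-1)+(e^x-1)^2\qquad\text{and}\qquad (e^x-1)^k/k .$$
The second formula holds because the multilinear part of a free Lie algebra on $k$ letters has dimension $(k-1)!$. All the elements counted here have degree equal to their weight. Dividing by $e^x$, we find that the coefficients of $yy'$, $y^2$ and $y^3$ in the series of $E$ are
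$$\delta+e^x-1,\qquad\cosh x-1,\qquad\sum_{k\ge1}\frac{2^k-3-(-1)^k}{3}\,\frac{x^k}{k!}.$$
The first shows that $E_j\ne0$ whenever $C'$ has more than one vertex. For arbitrary $C'$, the second shows that $E_j\neq0$ if $j=4$, and the third that $E_j\ne0$ if $j\geq6$.

It remains to calculate $E_3$ and $E_5$ when $C'$ is the point $y$. Here $N=\mathbb Qy\oplus\mathbb L(U^+y)$. The part linear in $y$ is $Uy$, and contributes only to $E_1$. Let $C$ have $m$ vertices and $m'$ missing edges. The rest of $N$ vanishes below degree 4. Its dimension is $\binom m2$ in degree 4, and $m\dim U_2=m\bigl(\binom m2+m'\bigr)$ in degree 5. So $E_3=0$ and $\dim E_5=mm'$, which completes (c). ∎

## 4 Intrinsic formality

We now apply these calculations over $\mathbb Q$. By [HS, §4], every commutative cochain algebra with cohomology $A$ has a model $(\Lambda W,D)$ in which $D-d$ lowers resolution degree by at least 2. Equivalently, $D-d$ strictly lowers weight. Conversely, every such differential has cohomology $A$. The leading term of $D-d$ represents a class in some $T^{2i+1}(A)_{-i}$, with $i\geq1$.

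**Theorem 4.1.** *Let $K$ be a local complete intersection. Then $\mathbb Q[K]$ is intrinsically formal if and only if either $K$ is connected, or $\nu(C)-1$ is a gap for every component $C$ of dimension at least 2.*

*Proof.* Assume that the condition holds. Then $T^{2i+1}(A,A_C)_{-i}=0$ for every component $C$ and every $i\ge1$. When $\dim C\le1$, this is Lemma 3.2 with $n=2$. When $C=K$ is a complete intersection it is automatic, and otherwise it follows from Proposition 3.6. So $T^{2i+1}(A)_{-i}=0$, by (3.5).

The leading term of any $D-d$ is therefore $[d,\zeta]$, for a derivation $\zeta$ of weight $-i$. Conjugating $D$ by $e^\zeta$ increases the order of $D-d$. The successive automorphisms converge on each generator, and give an isomorphism $(\Lambda W,D)\cong(\Lambda W,d)$.

Conversely, suppose that $j=\nu(C)-1$ is not a gap. Choose $\beta$ with $E_{j,\beta}\neq0$, and put $i=|\beta|+a(C)$. The multidegrees not supported on $C'$ span an ideal of $\Lambda W$, which resolves $A_C^+$. The derivations with values in this ideal form a differential graded Lie algebra $\mathfrak g$, with cohomology $T^*(A,A_C^+)$. By (3.5) and Proposition 3.6, some cocycle $\theta_1\in\mathfrak g$ represents a nonzero class in $T^{2i+1}(A)_{-i}$.

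We seek $\theta_k\in\mathfrak g$ of weight $-ki$ such that $D=d+\sum_k\theta_k$ has square zero. For $k\geq2$, the obstruction to choosing $\theta_k$ is the class of $\frac12\sum_{0<l<k}[\theta_l,\theta_{k-l}]$. By (3.5) it lies in $T^{2ki+2}(A,A_C)_{-ki}$. This group is a sum of spaces $E^*_{j-1,\beta'}$ with
$$|\beta'|=ki-a(C)\ge2|\beta|>j,$$
so it vanishes by Proposition 3.6(b). Hence $D$ exists.

Suppose that $(\Lambda W,D)$ is formal. Then there is a morphism $\psi\colon(\Lambda W,D)\to A$ that agrees with $\rho$ on $V$. Let $\psi_k$, of weight $-k$, be the leading term of $\psi-\rho$. If $k<i$, then $\psi D=0$ implies $\psi_kd=0$. So $\psi_k=\rho\zeta$ for a derivation $\zeta$ of weight $-k$ that commutes with $d$. Replacing $(\psi,D)$ by $(\psi e^{-\zeta},e^\zeta De^{-\zeta})$ increases $k$, and preserves the leading term $\theta_1$.

We may therefore assume that $k\ge i$. The component of $\psi D=0$ in weight $-i$ now reads $\rho\theta_1+\psi_id=0$. This contradicts the choice of $\theta_1$. ∎

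**Remark 4.2.** The proof of Corollary 3.4 also works in odd degrees. So some $T^{2i+1}(A)_{-i}$ is nonzero whenever $K$ is not a local complete intersection. The intrinsically formal algebras of Theorem 4.1 are therefore exactly the Stanley–Reisner algebras for which all these obstruction groups vanish. For other $K$, we do not know when the nonzero classes extend to differentials.

## 5 Completion and mapping spaces

In this section we work at a prime $p$. A *$p$-complete realisation* of $K$ is a simply connected $p$-complete space $X$ with an identification $H^*(X;\mathbb Z_p)=\mathbb Z_p[K]$. We quote two results.

The first is due to Lannes [La, §3]. For such an $X$, the components of $\operatorname{Map}(B\mathbb Z/p,X)$ correspond to the maps of unstable algebras $\varphi\colon H^*(X;\mathbb F_p)\to H^*(B\mathbb Z/p;\mathbb F_p)$. Suppose that the component $\mathsf T_\varphi H^*X$ of his functor is of finite type and vanishes in degree 1. Then it is the mod $p$ cohomology of the corresponding component, which is simply connected and $p$-complete.

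The second is due to Notbohm and Ray [NR2]. If $K$ is a complete intersection, then every $p$-complete realisation admits a standard equivalence from $c(K)_p$, and every realisation of $\mathbb Z[K]$ is equivalent to $c(K)$.

The use of Lannes' theory for this problem comes from [NR2]. We prove the next statement in the form that we need, and claim no novelty for it.

**Proposition 5.1.** *Let $X$ be a $p$-complete realisation of $K$, and let $X_v$ be the space of standard maps $B^{\{v\}}\to X$. Then $X_v$ is a $p$-complete realisation of $\operatorname{st}(v)$, and evaluation $X_v\to X$ induces the projection in cohomology.*

*Proof.* Let $G_k\subset S^1$ be cyclic of order $p^k$. Write $u$ for the generator of $H^2(BS^1;\mathbb Z_p)$ and for its pullbacks. Let $M_k$ be the space of maps $BG_k\to X$ that send $v$ to $u$, and the other vertices to zero.

We first prove the assertion for $M_1$ in place of $X_v$. As an unstable algebra, $H^*(X;\mathbb F_p)=\lim_\sigma H^*(B^\sigma;\mathbb F_p)$, since it is generated by reductions of 2-dimensional $p$-adic classes. The functor $\mathsf T$ is exact. The relevant component of $\mathsf TH^*(B^\sigma)$ is $H^*(B^\sigma)$ if $v\in\sigma$, and zero otherwise. So $M_1$ is simply connected and $p$-complete, with mod $p$ cohomology $\mathbb F_p[\operatorname{st}(v)]$.

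Its $p$-adic cohomology is therefore a torsion-free quotient of $\mathbb Z_p[K]$ in which $v$ is not a zero divisor. It is thus a quotient of $\mathbb Z_p[K]/\operatorname{Ann}(v)=\mathbb Z_p[\operatorname{st}(v)]$. The two have the same ranks, so they coincide.

Now assume the assertion for $M_k$. The circle $S=S^1/G_k$ acts on $BG_k=ES^1/G_k$, and hence on $M_k$. Let $P\to BS$ be the Borel construction, and let $t$ generate $H^2(BS;\mathbb Z_p)$. The pullback of $P$ to $BS^1$ is $P'=M_k\times_SBG_k$, which has an evaluation map $\mathrm{ev}\colon P'\to X$. The cohomology of $M_k$ is even and torsion-free, so the Leray–Hirsch theorem applies to both bundles. It shows that $H^*(P;\mathbb Z_p)\to H^*(P';\mathbb Z_p)$ is injective, with $t\mapsto p^ku$.

Represent each vertex $w$ by a map from $X$ to the topological abelian group $B_p$. Then $f\mapsto wf-\delta_{vw}u$ is an $S$-map from $M_k$ to the null component of $\operatorname{Map}(BG_k,B_p)$. The inclusion of the constant maps in that component is an $S$-map and an equivalence. We obtain classes $\widetilde w\in H^2(P;\mathbb Z_p)$ that pull back to $\mathrm{ev}^*w-\delta_{vw}u$.

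The class $\mathrm{ev}^*v$ is not a zero divisor, because its restriction to the fibre is not. So the classes $\mathrm{ev}^*w$ satisfy the relations of $\operatorname{st}(v)$. These relations do not involve $v$, so the $\widetilde w$ satisfy them too. By Leray–Hirsch, $P_p$ is therefore a realisation of the cone on $\operatorname{st}(v)$ with apex $t$.

Sections of $P$ over $B(G_{k+1}/G_k)$ correspond to maps $f\colon BG_{k+1}\to X$ whose restriction lies in $M_k$. The pullback of $\widetilde w$ along such a section inflates to $f^*w-\delta_{vw}u$. Inflation is injective on $H^2(-;\mathbb Z_p)$, so $M_{k+1}$ is the space of sections that annihilate every $\widetilde w$. Apply the case $k=1$ to $P_p$ and to $BS_p$, at the vertex $t$. It shows that evaluation is an equivalence from this space of sections to the fibre $M_k$.

So each restriction $M_{k+1}\to M_k$ is an equivalence. The map $\operatorname{hocolim}BG_k\to BS^1$ is a mod $p$ equivalence, and hence $X_v\simeq\operatorname{holim}M_k\simeq M_1$. ∎

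**Corollary 5.2.** *(a) Every standard map $B\times c(\ell(v))\to c(K)_p$ is homotopic to $1\times g$ followed by the completed inclusion, for some standard map $g\colon c(\ell(v))\to c(\ell(v))_p$.*

*(b) Let $C$ be a component of $K$. Every map $s(C)\to c(K)_p$ that is standard on each $B^\sigma$ factors through $c(C)_p$, up to homotopy.*

*Proof.* Multiplication in the $v$-coordinate is a map $B\times c(\operatorname{st}(v))\to c(K)$. By Proposition 5.1, its completed adjoint $B_p\times c(\ell(v))_p\to(c(K)_p)_v$ is an equivalence. The adjoint of the map in (a) thus has two components. Cohomology shows that the first is null and the second is standard.

For (b), let $v\in\sigma\in C$. Standard maps $B^\sigma\to X$ are adjoint to standard maps $B^{\sigma\setminus v}\to X_v$. The map $(c(C)_p)_v\to(c(K)_p)_v$ is an equivalence, by Proposition 5.1. So the inclusion $c(C)_p\to c(K)_p$ induces an equivalence on the spaces of standard maps from each $B^\sigma$ with $\sigma\neq\varnothing$. Now take homotopy limits. ∎

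To compare completion with rationalisation, we regard $C^*(Y;\mathbb Z_p)\otimes\mathbb Q$ as a commutative cochain algebra over $\mathbb Q_p$, by rectifying its $E_\infty$ structure. This functor inverts mod $p$ equivalences. On spaces of finite type it agrees with $A_{PL}(Y)\otimes\mathbb Q_p$; see [Ma].

**Proposition 5.3.** *Suppose that each component of $K$ has dimension at most 1, or is a complete intersection with a cone vertex. Then every realisation $X$ of $\mathbb Z[K]$ admits standard maps $c(K)\to X_p$ for all $p$, and $c(K)\to X_0$. In particular, $X$ is rationally formal.*

*Proof.* The space $c(K)$ is the wedge of the $c(C)$, so we construct the $p$-adic map one component at a time. If $C$ is a complete intersection with cone vertex $v$, then $(X_p)_v$ realises $C$. We compose the standard map $c(C)\to(X_p)_v$ of [NR2] with evaluation.

If $\dim C\le1$, then two applications of Proposition 5.1 give a standard map $B^\sigma\to X_p$ for each edge $\sigma$. The standard map at each vertex exists and is unique up to homotopy. These maps therefore assemble to a map on $s(C)$. It extends over the cone on $\Gamma$, because $\Gamma$ is a graph and $X_p$ is simply connected. The extension is standard, since it is so on every $B^{\{v\}}$.

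It follows that $A_{PL}(X)\otimes\mathbb Q_p$ is formal. Formality descends along extensions of fields of characteristic zero [Su, Theorem 12.1], and this gives the rational map. ∎

## 6 Integral uniqueness

In this last section we pass to integral homotopy types. We begin with the positive cases. For graphs we glue on $s(C)$ instead of $c(C)$, because of the following vanishing result.

**Lemma 6.1.** *Let $C$ be a component of a local complete intersection $K$, with $\dim C\le1$. Then $A_{PL}(s(C))$ is quasi-isomorphic, under $A$, to an algebra $M$ of the type considered in Lemma 2.6, with $T^{2i}(A,M)_{-i}=0$ for all $i\geq1$.*

*Proof.* Put
$$M=\bigoplus_\beta A_{PL}(\Gamma_{\operatorname{supp}\beta})\,v^\beta,$$
where $v^\beta$ ranges over the nonzero monomials of $A_C$, and $\Gamma_\varnothing=\Gamma$. Extending a form to $\Gamma$ and multiplying it by the forms of (2.2) gives a well-defined morphism $M\to A_{PL}(s(C))$. Each $\Gamma_\sigma$ with $\sigma\ne\varnothing$ is contractible, so this is a quasi-isomorphism by (2.3).

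Let $\check M$ be the total complex of
$$M\longrightarrow\bigoplus_vM[v^{-1}]\longrightarrow\bigoplus_{|\sigma|=2}M[v_\sigma^{-1}].$$
In multidegree 0 this is the exact Mayer–Vietoris sequence for the cover of $\Gamma$ by the $\Gamma_v$. In every other multidegree it is quasi-isomorphic to the Čech complex of $A_C$. So its cohomology lies in degrees at most 2 and weights at most $-1$. By (2.5), $T^h(A,\check M)_j=0$ for $j>-h$.

Each $M[v_\sigma^{-1}]$ is quasi-isomorphic to $A[v_\sigma^{-1}]$. This ring is a complete intersection when $\sigma$ is a vertex, and is smooth when $\sigma$ is an edge. Hence $T^h(A,\check M)\to T^h(A,M)$ is onto for $h\ge2$. ∎

**Proposition 6.2.** *Let $K$ be a local complete intersection. If $K$ is disconnected, assume that each component $C$ of dimension at least 2 has a cone vertex and has $\nu(C)$ as a gap. Then every realisation $X$ of $\mathbb Z[K]$ is equivalent to $c(K)$.*

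*Proof.* Complete intersections are covered by [NR2], so we may assume that Proposition 5.3 applies. In particular, $\Lambda W$ is the minimal model of $X$.

Put $\widehat X=\prod_pX_p$ and $\mathbb A=\widehat{\mathbb Z}\otimes\mathbb Q$. Sullivan's arithmetic square expresses $X$ as the homotopy pullback of $X_0\to(\widehat X)_0\leftarrow\widehat X$. We recall that $(\widehat X)_0$ is the spatial realisation of $\Lambda W$ over $\mathbb A$. Indeed, the natural map $C^*(X;\mathbb Z)\to C^*(\widehat X;\widehat{\mathbb Z})$ gives a map from $\widehat X$ to that realisation. It is a rationalisation when $X$ is an Eilenberg–Mac Lane space, and hence in general by Postnikov induction. So for $Y$ of finite type,
$$[Y,(\widehat X)_0]\cong[\Lambda W,A_{PL}(Y)\otimes\mathbb A].$$

Fix a component $C$. If $\dim C\le1$, take $Y=s(C)$, with the model $M$ of Lemma 6.1. Otherwise take $Y=c(C)$ and $M=A_C$. In either case $T^{2i}(A,M)_{-i}=0$ for all $i\geq1$. In the second case this follows from Proposition 3.6, because $E_{\nu(C)}=0$.

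Proposition 5.3 supplies maps $Y\to c(K)\to X_0$ and $Y\to c(K)\to\widehat X$. Their composites into $(\widehat X)_0$ agree on $H_2$, so both correspond to standard morphisms $\Lambda W\to M\otimes\mathbb A$. They are homotopic by Lemma 2.6(b), and so arise from a map $Y\to X$. If $Y=s(C)$, we extend this map over the cone on $\Gamma$, as before.

We now have a standard map $c(C)\to X$ for every component. Their wedge is a homology isomorphism $c(K)\to X$ of simply connected spaces. ∎

We have two constructions of fakes. The first uses Zabrodsky's method of mixing homotopy types [Za]. Its conclusion resembles Rector's for the classifying space of $S^3$ [Re].

**Lemma 6.3.** *Let $|\gamma|=-i<0$ and $\gamma_v\ne0$. Suppose that some class in $T^{2i}(A)_\gamma$ has nonzero image in $T^{2i}(A,A_{\operatorname{st}(v)})$. Then $\mathbb Z[K]$ has uncountably many inequivalent realisations, each $p$-locally equivalent to $c(K)$ for every prime $p$.*

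*Proof.* Represent the class by a derivation $\theta$ of $\Lambda W$ that has multidegree $\gamma$ and commutes with $d$. It preserves dimension, lowers weight, and annihilates $V$. So $e^\theta$ defines a self-equivalence $\Theta$ of $c(K)_0$, which induces the identity in cohomology.

For a set $\Pi$ of primes that contains 2 but not 3, let $X_\Pi$ be the homotopy pullback of
$$c(K)_{(\Pi)}\longrightarrow c(K)_0\xleftarrow{\ \Theta\ }c(K)_0\longleftarrow c(K)_{(\Pi^c)}.$$
It is simply connected, and its projections are its localisations at $\Pi$ and $\Pi^c$. Since $\Theta$ is the identity in homology, $X_\Pi$ is a realisation of $\mathbb Z[K]$, with a preferred marking. Any realisation has only countably many markings. It therefore suffices to rule out a marking-preserving equivalence $X_\Pi\to X_{\Pi'}$ when there is a prime $q\in\Pi\setminus\Pi'$.

Localising such an equivalence at 2 and at $q$ gives self-equivalences $f$ of $c(K)_{(2)}$ and $f'$ of $c(K)_{(q)}$. They induce the identity in cohomology, and satisfy $f_0\simeq\Theta f'_0$.

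Embed $\mathbb Q_2$ and $\mathbb Q_q$ in $\mathbb C$, and work in the homotopy category of commutative cochain algebras over $\mathbb C$. Let
$$\phi\colon\Lambda W\otimes\mathbb C\longrightarrow\mathbb C[v]\otimes\mathbb C[\ell(v)]$$
be the projection. Consider the automorphisms $b$ of the source for which $\phi b\simeq(1\otimes g)\phi$, for some automorphism $g$ of $\mathbb C[\ell(v)]$ in this category. They form a group. By Corollary 5.2(a) it contains the automorphisms induced by $f$ and $f'$, so it contains $e^\theta$.

Let $\tau$ act on multidegree $\beta$ as multiplication by $2^{\beta_v}$. It commutes with $\phi$. It also commutes with every $1\otimes g$, since on the target it affects only the factor $\mathbb C[v]$. Therefore
$$\phi\, e^{2^{\gamma_v}\theta}=\tau\,\phi\, e^\theta\,\tau^{-1}\simeq\phi\, e^\theta ,$$
and so $\phi\, e^{(2^{\gamma_v}-1)\theta}\simeq\phi$. Since $\gamma_v\neq0$, Lemma 2.6(a) shows that $\phi\theta$ is a coboundary. This contradicts the hypothesis. ∎

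The second construction changes the attaching map of a single cell.

**Lemma 6.4.** *If $K=C\sqcup C'$ is disconnected, and $C$ is a sphere of dimension $n\geq2$, then $\mathbb Z[K]$ has a realisation that is not equivalent to $c(K)$.*

*Proof.* The space $Z=s(C)\vee c(C')$ is simply connected, and $c(K)\simeq Z\cup_\iota e^{n+1}$. For each vertex $v$, let $u_v\in\pi_2(Z)$ be the generator coming from $B^{\{v\}}$. Choose a vertex $y$ of $C'$, and distinct vertices $v_1,\dots,v_{n-2}$ of $C$. Form the Whitehead product
$$\xi=[u_{v_1},[\dots,[u_{v_{n-2}},u_y]\dots]]\in\pi_n(Z),$$
which is $u_y$ when $n=2$. Put $X=Z\cup_{\iota+\xi}e^{n+1}$.

By (2.3), $H^*(Z;\mathbb Z)=\mathbb Z[K]\oplus\mathbb Z\omega$, where $\omega$ is pulled back from $\Gamma$ and takes the value 1 on $\iota$. So $H^*(X;\mathbb Z)$ is the subring on which $\iota+\xi$ evaluates to zero. If $n\ge3$, this is $\mathbb Z[K]$. If $n=2$, it is generated by $y-\omega$ and the other vertices. In that case $\omega$ annihilates every class of positive dimension, since it vanishes on each $B^\sigma$, and these subspaces detect the cohomology above dimension 2. So $X$ is a marked realisation in both cases.

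Suppose that $f\colon X\to c(K)$ is an equivalence. By Lemma 2.1 we may assume that it preserves markings. Then $f_*\xi$ is the corresponding Whitehead product $\bar\xi\in\pi_n(c(K))$, and $f_*\iota=-\bar\xi$. Corollary 5.2(b) applies to the restriction of $f$ to $s(C)$. So after $p$-completion, $\bar\xi$ lies in the image of $\pi_n(c(C)_p)$. But the retraction $c(K)\to c(C)$ annihilates $\bar\xi$, and hence $\bar\xi$ vanishes in $\pi_n(c(K))\otimes\mathbb Z_p$.

On the other hand, the rational loop homology of $c(K)$ is the free product of $U$ and $U'$. There $\bar\xi$ becomes an iterated commutator, whose only term ending in $u_y$ is $\pm u_{v_1}\cdots u_{v_{n-2}}u_y$. This term is nonzero, because $U$ maps onto the exterior algebra on the vertices of $C$. So $\bar\xi$ has infinite order, which is a contradiction. ∎

The classification now follows.

**Theorem 6.5.** *Let $K$ be any finite simplicial complex. Every realisation of $\mathbb Z[K]$ is homotopy equivalent to $c(K)$ if and only if both of the following hold:*

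1. *each component of $K$ is a complete intersection, a path or a polygon;*
2. *if $K$ is disconnected, then each component $C$ of dimension at least 2 has a cone vertex, and $\nu(C)$ is a gap for $C$.*

*If (1) fails, there are uncountably many realisations.*

*Proof.* Condition (1) says that $K$ is a local complete intersection, so sufficiency is Proposition 6.2.

If (1) fails, Corollary 3.4 provides a nonzero class in $T^{2i}(A)_\gamma$, with $|\gamma|=-i$ and $\gamma_v>0$. In this multidegree the map to $T^{2i}(A,A_{\operatorname{st}(v)})$ is an isomorphism. So Lemma 6.3 applies.

Suppose that (1) holds, and that (2) fails at a component $C$. If $C$ has no cone vertex, then it is a sphere, and Lemma 6.4 applies. Otherwise let $v$ be a cone vertex, so that $\operatorname{st}(v)=C$. Since $\nu(C)$ is not a gap, some $E_{\nu(C),\beta}$ is nonzero. Put $\gamma=-\beta-\epsilon$ and $i=-|\gamma|$. Then $\gamma_v<0$, and $T^{2i}(A,A_C)_\gamma\ne0$ by Proposition 3.6. Its classes lift to $T^{2i}(A)_\gamma$ by (3.5), and Lemma 6.3 applies again. ∎

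**Example 6.6.** The space $c(K)$ of a graph is determined by its cohomology ring exactly when every vertex has valency at most 2. So uncountably many homotopy types share the cohomology ring of
$$\mathbb CP^\infty\times(\mathbb CP^\infty\vee\mathbb CP^\infty\vee\mathbb CP^\infty),$$
although all of them are rationally formal by Proposition 5.3.

For $n\geq2$, let $K$ be the disjoint union of a point and the cone on $\partial\Delta^n$. Then $\mathbb Z[K]$ has a unique realisation precisely when $n=2$, $4$, $5$ or $7$.

**Example 6.7.** A realisation of $\mathbb Z[K]$ need not be rationally formal. Let $K$ be the disjoint union of $C=\partial\Delta^3$ and a point. The space $X$ of Lemma 6.4 is the homotopy pushout of $s(C)\leftarrow S^2\to B$, where the second map generates $\pi_2(B)$. The vertices of $C$ define a map $X\to B^4$, whose homotopy fibre $F$ is the homotopy pushout of
$$\operatorname*{hocolim}_{\varnothing\ne\sigma\in C}(S^1)^4/(S^1)^\sigma\longleftarrow S^2\times(S^1)^4\longrightarrow B\times(S^1)^4 .$$
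The left-hand space has dimension at most 5, and the right-hand map is onto in cohomology. So $H^6(F;\mathbb Q)$ is the kernel of that map, and has dimension $8-1=7$.

If $X$ were rationally formal, then $F$ would be rationally equivalent to the corresponding fibre for $c(K)$. That fibre is the homotopy pushout of $S^7\leftarrow(S^1)^4\to B\times(S^1)^4$, and its sixth Betti number is 8.
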